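# Markets with Covering Constraints: A Strongly Polynomial Algorithm and a Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devanur, Garg, Mehta, Vazirani and Yazdanbod introduced markets in which agents with budgets must meet covering constraints and want to minimize delay. They computed an equilibrium in polynomial time under two conditions, *extensibility* and *sufficient demand*. We show that the second condition is unnecessary and that the first is best possible.

We compute an exact equilibrium of every extensible market, in strongly polynomial time for all the applications they considered. Conversely, two copies of any non-extensible market, with slightly perturbed supplies, make the problem PPAD-hard when they are added to a scheduling market. Finally, we show that routing between a common source and sink is PPAD-hard as soon as one leaves series-parallel networks, even if the agents differ only in their budgets.

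## 1 Introduction

When many users compete for machines or bandwidth, equilibrium prices are an attractive way to decide who is served first. Each user picks the best service she can afford, and only congested resources cost money. A platform can run such a market only if it can compute the prices, so it matters which markets admit efficient algorithms.

Devanur et al. [DGMVY18] proposed a model for these settings, in which each agent needs enough resources to finish a task and wants to suffer little delay. The general model is PPAD-hard. They gave a polynomial time algorithm for markets that satisfy a matroid-like condition, extensibility, together with a sufficient demand condition. The extensible markets include scheduling, routing in series-parallel networks, and combinations of these under one budget.

Our first result removes the sufficient demand condition and makes the algorithm strongly polynomial, up to the cost of solving the underlying linear programs. The key observation is that equilibrium prices can be built as a nonnegative combination of the dual solutions of at most one linear program per agent. These programs do not involve the budgets, so no binary search or perturbation is needed.

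One would next like to weaken extensibility, at least enough to handle all networks. We prove that this is impossible unless PPAD problems can be solved in polynomial time. In our algorithm, information travels in one direction, from agents who put a low price on delay to agents who put a high price on it. A scheduling market can evaluate any piecewise linear circuit in that direction. Every failure of extensibility sends a signal the opposite way, which closes the loop and encodes a fixed point problem.

**Organization.** Section 2 defines the model and states the results. Section 3 explains the algorithm for a single machine, and Section 4 gives it in general. Sections 5 and 6 give the two reductions, and Section 7 has examples. The appendices contain related work (A) and the proofs for Sections 4, 5 and 6 (B, C and D).

## 2 Model and Main Results

A market has a set $A$ of $n$ agents and a set of divisible goods with supplies $c_j>0$. Agent $i$ has a budget $m_i>0$ and a delay vector $d_i\ge0$. She must obtain a bundle from $P_i=\{x\ge 0: A_ix\ge r_i\}$, where the entries of $A_i$ may have either sign. All data are rational. We write $u(S)=\sum_{i\in S}u_i$, and $\|\cdot\|$ is the maximum norm.

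An allocation $X=(x_i)$ is *feasible* if $x_i\in P_i$ for all $i$ and $\sum_i x_i\le c$. A market is feasible if it has such an allocation. A feasible $X$ and prices $p\ge0$ form an *equilibrium* if

1. each $x_i$ minimizes $d_i\cdot x$ over $\{x\in P_i: p\cdot x\le m_i\}$, and
2. every good with a positive price is sold out.

For $\lambda\ge0$, let $LP(\lambda)$ be the problem of minimizing $\sum_i\lambda_i\,d_i\cdot x_i$ over feasible allocations, and let $V(\lambda)$ be its value. Call $(X,p)$ a *$\lambda$-pair* if $X$ is optimal and $p$ is an optimal vector of multipliers for the supply constraints. Equivalently, $X$ is feasible, $p\ge0$, condition 2 holds, and each $x_i$ minimizes $(\lambda_id_i+p)\cdot x$ over $P_i$. The next lemma follows from LP duality, with $1/\lambda_i$ as the multiplier of agent $i$'s budget constraint.

**Lemma 1** ([DGMVY18]). *If $\lambda>0$, a $\lambda$-pair with $p\cdot x_i=m_i$ for all $i$ is an equilibrium. Conversely, an equilibrium in which no agent attains $\min_{x\in P_i}d_i\cdot x$ has this form.*

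### 2.1 Efficient computation

Let $F(S)$ be the least total delay of the agents in $S$ when only they are present. An allocation to $S$ that attains it is *jointly optimal for $S$*.

**Definition** ([DGMVY18]). A market is *extensible* if, for every $S\subset A$, every allocation jointly optimal for $S$, and every $i\notin S$, some allocation jointly optimal for $S\cup\{i\}$ gives each agent of $S$ the same delay.

The algorithm of [DGMVY18] also needs *sufficient demand*: at zero prices, each agent on her own must demand more than the entire supply of some good. This fails, for instance, if one job needs only a single time slot.

**Theorem 1** (Extensibility suffices). *An exact equilibrium of any extensible market can be computed in polynomial time, and the equilibrium found minimizes total delay. The algorithm is strongly polynomial apart from solving $\mathrm{poly}(n)$ linear programs whose constraint matrices are submatrices of that of $LP(\lambda)$. It is strongly polynomial outright if the $A_i$ have entries in $\{0,\pm1\}$.*

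### 2.2 Hardness without extensibility

In a *scheduling market*, the goods are machines of several types, and all agents experience the same delay on a given machine. Each agent needs a given amount, possibly zero, of each type, and the supply is large enough for everyone.

A *product* combines markets with disjoint goods whose agent sets may overlap. An agent must meet her constraints in every component she belongs to, her delays add up, and she has one budget. Scheduling markets are extensible, and so are products of extensible markets [DGMVY18].

Equilibria need not be rational in general. An *$\varepsilon$-equilibrium* is an equilibrium for some budgets $m'_i$ with $|m'_i-m_i|\le\varepsilon m_i$. Hardness for this notion implies hardness for exact equilibria.

**Theorem 2** (Extensibility is necessary). *Let $\mathcal N$ be any feasible market that is not extensible. An arbitrarily small increase of its supplies gives a market $\mathcal N'$ such that computing an $\varepsilon$-equilibrium is PPAD-hard for each of the following:*

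*(a) products of a scheduling market and two copies of $\mathcal N'$, with $\varepsilon$ given in binary;*

*(b) products of a scheduling market and any number of copies of $\mathcal N'$, with a constant $\varepsilon>0$ depending only on $\mathcal N'$.*

The perturbation of supplies cannot be omitted (Section 7). The two theorems together give a dichotomy.

**Corollary 1.** *Consider a class of feasible markets that contains the scheduling markets and is closed under products, changes of budgets, and increases of supplies. If all its members are extensible, equilibria can be computed in polynomial time. Otherwise the problem is PPAD-hard.*

### 2.3 Applications

**Scheduling.** The applications in [DGMVY18] are scheduling, restricted assignment with laminar families, series-parallel routing, and their products. All have $\{0,\pm1\}$ constraint matrices. Theorem 1 therefore solves them in strongly polynomial time, with no assumption on demand.

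**Network flows.** Here the goods are the edges of a directed network, each with a capacity and a delay. Agent $i$ must send a flow of value $r_i$ from a common source to a common sink.

**Theorem 3** (General networks are hard). *Computing an $\varepsilon$-equilibrium of a network market is PPAD-hard for $\varepsilon=1/\mathrm{poly}(n)$. This holds even if all $r_i=1$ and the network is acyclic and has treewidth three.*

**Corollary 2.** *Consider a family of two-terminal acyclic networks that contains the single edge and is closed under series and parallel composition. Capacities and delays are arbitrary, subject to feasibility. If all its members are series-parallel, equilibria can be computed in strongly polynomial time. Otherwise the problem is PPAD-hard.*

All instances produced by our reductions have equilibria, and these are $\lambda$-pairs. Once the tight constraints are fixed, $X$ and $(\lambda,p)$ vary independently in two rational polyhedra. Rounding within them gives $\varepsilon$-equilibria of polynomial size. We do not address membership in PPAD.

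## 3 Scheduling on a single machine

We first describe the algorithm informally in the simplest case. Slot $j=1,2,\dots$ has supply $1$ and delay $j$, and agent $i$ needs an integer number $r_i$ of slots. Suppose only the agents of $T$ are present, and a unit of delay is worth a unit of money to each. Then the slots can be priced by the ramp
$$q^T_j=\max\{0,\;r(T)+1-j\}.$$

Start with $T=A$ and zero prices. Let the money value $t$ of a unit of delay grow, and raise prices at rate $q^T$. As soon as the last $r(S)$ of the first $r(T)$ slots cost $m(S)$ for some nonempty $S\subseteq T$, the set $S$ takes those slots and leaves. Later ramps vanish on these slots, so the bill of $S$ never changes again.

The final prices are a nonnegative combination of ramps, which is the convex curve found in [DGMVY18]. This decomposition carries over to the general model, with dual solutions in place of ramps.

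## 4 Algorithm under Extensibility

We fix each agent's delay when she leaves, and choose bundles only at the end. The next lemma justifies this. Let
$$\mathcal B=\{y\in\mathbb R^A: y(S)\ge F(S)\ \ \forall S\subseteq A,\ \ y(A)=F(A)\}.$$

**Lemma 2.** *A market is extensible if and only if, for every ordering of $A$, some feasible allocation is jointly optimal for every prefix. In that case:*

*(i) $F$ is supermodular, and every $y\in\mathcal B$ is the delay vector of a feasible allocation.*

*(ii) Let $A=T_1\supset\dots\supset T_{s+1}=\emptyset$ and $S_k=T_k\setminus T_{k+1}$. Suppose $y(R)\ge F(T_{k+1}\cup R)-F(T_{k+1})$ for all $k$ and $R\subseteq S_k$, with equality for $R=S_k$. Then $y\in\mathcal B$ and $y(T_k)=F(T_k)$ for all $k$.*

**Algorithm 1.** Set $T=A$, $t=0$, $p=0$ and $W=0$. While $T\neq\emptyset$:

1. Compute optimal supply multipliers $q$ for the LP defining $F(T)$. For $i\in T$, let $w_i=\min_{x\in P_i}(d_i+q)\cdot x$.
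2. If $q=0$, set $y_i=w_i$ for $i\in T$ and leave the loop.
3. For $i\in T$ and $R\subseteq T$, put
$$u_i=m_i-W_i+tw_i,\qquad \pi(R)=w(R)-F(T)+F(T\setminus R).$$
Find $S$ minimizing $u(S)/\pi(S)$ subject to $\pi(S)>0$. Let $t'$ be this ratio.
4. Add $(t'-t)q$ to $p$, add $(t'-t)w_i$ to $W_i$ for $i\in T$, and set $t=t'$.
5. Set $y_i=(W_i-m_i)/t$ for $i\in S$, and remove $S$ from $T$.

Output $p$ and a feasible allocation with delay vector $y$.

Here $\pi(R)$ is what $R$ pays at prices $q$ when it is served last within $T$. The algorithm maintains that every set of active agents can still afford to be served last.

**Lemma 3.** *The value $t$ never decreases and is positive after step 4. In every round $u\ge0$, and throughout the run*
$$\mathrm{slack}(R):=m(R)-W(R)+t\,\bigl(F(T)-F(T\setminus R)\bigr)\ge0\qquad\forall R\subseteq T.$$
*The vector $y$ satisfies the hypothesis of Lemma 2(ii) for the successive sets $T$.*

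**Lemma 4.** *The prices $p$ form an equilibrium with every feasible allocation whose delay vector is $y$.*

**Lemma 5.** *Algorithm 1 runs within the bounds of Theorem 1.*

Since $y(A)=F(A)$, these lemmas prove Theorem 1.

## 5 Hardness without Extensibility

### 5.1 Two hard problems

A *threshold circuit* is a directed multigraph with in- and out-degrees at most two. Its vertices are *gates* and its edges are *wires*. Each wire $e$ has a threshold $\tau_e\in\{\frac13,\frac12,\frac23\}$.

For $\theta\in[0,1]^{\text{wires}}$, let $s_g$ be the sum of $\theta$ over the wires entering gate $g$. We say that $\theta$ *solves* the circuit if every wire $e$, leaving a gate $g$, satisfies
$$s_g\le\tau_e-\tfrac1{10}\ \Rightarrow\ \theta_e\ge\tfrac{19}{20},\qquad s_g\ge\tau_e+\tfrac1{10}\ \Rightarrow\ \theta_e\le\tfrac1{20}.$$
This is a variant of the threshold games of [PP21]. A *linear circuit* uses rational constants, addition, maximum, and multiplication by rational constants.

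**Lemma 6.** *The following problems are PPAD-hard.*

*(a) Given a linear circuit for $f:[0,1]^2\to[0,1]^2$ and $\delta>0$ in binary, find $\theta$ with $\|f(\theta)-\theta\|\le\delta$.*

*(b) Solve a given threshold circuit.*

### 5.2 Sending a signal downward

The next lemma is the only place where non-extensibility is used. It says that $\mathcal N'$ copies a small change in a high $\lambda_h$ to a lower $\lambda_\ell$. In this section and Appendix C, hidden constants depend only on $\mathcal N'$.

**Lemma 7.** *An arbitrarily small increase of the supplies of $\mathcal N$ gives a market $\mathcal N'$ whose $\lambda$-pairs have unique prices $p(\lambda)$, Lipschitz in $\lambda\ge0$. Moreover, there are a rational vector $\lambda^*>0$, agents $h,\ell$ with $\Delta:=\lambda^*_h-\lambda^*_\ell>0$, and rationals $\kappa,b,\eta>0$ and $\gamma\ne0$ with the following properties.*

*(i) $b\le2\kappa\lambda^*_\ell$, and $b>p(\lambda)\cdot c$ whenever $\|\lambda\|\le3\|\lambda^*\|$.*

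*(ii) Suppose a $\lambda$-pair has $\lambda_i\le3\|\lambda^*\|$ for all $i\ne\ell$, and $\kappa\lambda_\ell+p\cdot x_\ell=b+\xi$ with $|\xi|\le\eta$. Then $|\lambda_\ell-\lambda^*_\ell|\le \Delta/10$.*

*(iii) If in addition $|\lambda_i-\lambda^*_i|\le\eta$ for all $i\ne\ell$, then*
$$\lambda_\ell-\lambda^*_\ell=\gamma(\lambda_h-\lambda^*_h)+O\Bigl(|\xi|+\max_{i\ne h,\ell}|\lambda_i-\lambda^*_i|\Bigr).$$

### 5.3 Computing upward

Let a linear circuit for $f:[0,1]^r\to[0,1]^r$ and an accuracy $\delta\in(0,1)$ be given.

**Normal form.** We rewrite the circuit so that each node $v$ has a *level* $\bar\lambda_v$, and each non-input node computes
$$\mathrm{val}(v)=\beta_v-\sum_{(U,\alpha)}\alpha\,\min_{u\in U}\mathrm{val}(u).$$
The sum has at most two terms. In each term $\alpha>0$, and $U$ consists of one or two nodes on a common level $\bar\lambda_U<\bar\lambda_v$. Constants, negations, sums, multiples and $\max(u,u')=-\min(-u,-u')$ each need $O(1)$ such nodes. We arrange the nodes as follows, for $s=1,\dots,r$.

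- The input $z_s$ is on level $\lambda^*_\ell$.
- The node $z'_s=-\min(z_s,1)$ is on level $\lambda^*_\ell+\Delta/3$.
- The node $\theta_s=-\min(z'_s,0)$ is on level $\lambda^*_\ell+2\Delta/3$. Its value is $z_s$ clipped to $[0,1]$.
- Above these come $d$ equally spaced levels, the last being $\lambda^*_h$. They compute the outputs $y_s=f_s(\theta)/\gamma$. Each $y_s$ is on level $\lambda_h^*$ and is the negation of another node.

The constants $1$ and $0$ are nodes on the levels of $z_s$ and $z'_s$ respectively.

Let $B\ge2$ bound $d$, all fan-outs, and all $\alpha$, $1/\alpha$ and $|\beta_v|$. For a small constant $c_0>0$, put
$$\Gamma=(3B)^{d+3},\qquad \sigma=\frac{c_0}{B\Gamma},\qquad K=\frac{\Gamma}{c_0\sigma\delta},\qquad \varepsilon=K^{-3}.$$

**The market.** There is one agent for each node. We use $r$ copies of $\mathcal N'$. In copy $s$, agent $z_s$ plays $\ell$ and agent $y_s$ plays $h$. Every other role $i$ is played by a new constant node of value $0$ on level $\lambda^*_i$.

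Each type in the scheduling market has a *fast* machine of delay $0$ and a *slow* machine whose supply exceeds the total requirement. There are two kinds of types.

- **Anchors.** Each agent $v$ has a private type, of which she needs $2$ units. The fast supply is $1$. The slow delay $\kappa_v$ is $\kappa$ for inputs and $K$ for all other agents.
- **Readers.** Each term $(U,\alpha)$ of a node $v$ has a type. Agent $v$ needs $\alpha K^2$ units of it, and each $u\in U$ needs one unit. The fast supply is the total requirement minus $\frac12$. The slow delay is $1/K$.

Inputs have budget $b$. Every other node has budget
$$m_v=K\Bigl(\bar\lambda_v+\sigma\beta_v+\sum_{(U,\alpha)}\alpha\bar\lambda_U\Bigr).$$

**Lemma 8.** *This market has an equilibrium. From any $\varepsilon$-equilibrium one can compute, in polynomial time, a point $\theta\in[0,1]^r$ with $\|f(\theta)-\theta\|\le\delta$.*

All numbers above have polynomial size, so Lemmas 6(a) and 8 prove Theorem 2(a).

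For Theorem 2(b), take a threshold circuit. For a wire $e$ leaving gate $g$, let $f_e(\theta)$ be $\frac12+5(\tau_e-s_g)$ clipped to $[0,1]$, and let $\delta=\frac1{20}$. Any $\theta$ with $\|f(\theta)-\theta\|\le\delta$ solves the circuit. Now $B$, $d$ and $\delta$ are constants, and hence so is $\varepsilon$.

## 6 Routing in General Networks

Theorem 3 does not follow from Theorem 2, because in a network market every agent passes through every gadget. We reduce from threshold circuits directly.

**Agents.** Number the gates $1,\dots,n/3$. Gate $g$ has a *buffer* agent $3g-2$, an *output* agent $3g-1$ and an *input* agent $3g$. Let $K=Cn$ for a large integer constant $C$, and let $\bar\lambda_l=2-l/n$. Put $\beta_l=K^4$ for input agents and $\beta_l=1$ for the others. Any quantity with index $n+1$ is zero. The budgets are defined by
$$m_l-m_{l+1}=K^3\bar\lambda_l+\beta_{l+1}\bar\lambda_{l+1}+2\nu_l,$$
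where $\nu_{3g}$ is the in-degree of gate $g$ and all other $\nu_l$ are $0$. Let $\varepsilon=1/(nK^5)$. Since $m_1=O(nK^4)$, each budget is perturbed by $O(1/K)$.

**Network.** The network is a series composition of the following blocks.

The *link* of agent $l$ consists of two parallel edges. The fast edge has delay $0$ and capacity $l-1+K^3/(K^3+\beta_l)$. The slow edge has delay $K^3+\beta_l$ and capacity $n+1$.

The *bridge* of a wire $e$ from $g$ to $g'$ concerns the agents $3g-1$ and $3g'$. For this bridge, put
$$J_{3g-1}=\frac{3}{\bar\lambda_{3g-1}-\tau_eK^{-2}},\qquad J_{3g'}=\frac3{\bar\lambda_{3g'}}.$$
Let $i<j$ be these two agents, and let $H=(i+j-1)/2$. The bridge has vertices $0,1,2,3$, terminals $0$ and $3$, and these edges.

| edges | capacity | delay |
|---|---|---|
| $01,\ 23$ | $H$ | $0$ |
| $12$ | $i-\frac13$ | $0$ |
| $02,\ 13$ | $H-i+\frac23$ | $J_i$ |
| $03$ | $n+1$ | $J_i+J_j$ |

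This network is acyclic and has treewidth three. Each block has an edge of capacity $n+1$ between its terminals, so any feasible allocation to a subset of the agents extends to all of them. This implies the strong feasibility condition, so an equilibrium exists by [DGMVY18, Theorem 1].

Fix an $\varepsilon$-equilibrium, with budgets $m'$. The fast edge of the first link has capacity below $1$, so nobody has delay $0$. By Lemma 1, the equilibrium is a $\lambda$-pair with $\lambda>0$ in which all budgets are spent.

In each block, group the used paths by delay. Suppose two consecutive groups differ in delay by $J$, and the total flow on the faster side is $l-1+f$ with $0<f<1$. We then say that there is a *breakpoint at $l$* with *jump* $J$ and *fraction* $f$.

**Lemma 9.** *We have $\lambda_1\ge\dots\ge\lambda_n$.*

*(i) The link of $l$ has one breakpoint. It is at $l$, with jump $K^3+\beta_l$ and fraction $K^3/(K^3+\beta_l)$.*

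*(ii) A bridge has two breakpoints, at $i$ and $j$, with jumps $J_i,J_j$ and fractions $f_i,f_j\in[\frac13,\frac23]$ that sum to $1$. If $J_i\lambda_i>J_j\lambda_j$ then $f_i=\frac23$. If $J_i\lambda_i<J_j\lambda_j$ then $f_i=\frac13$.*

*(iii) For a breakpoint at $l$ with jump $J$, an agent pays $J\lambda_l$ times her flow on the faster side, and she makes no other payments. Agents with $\lambda$-value above $\lambda_l$ are entirely on the faster side. Those with $\lambda$-value below $\lambda_l$ are entirely on the slower side.*

For the bridge of a wire $e$ entering $g'$, define $\theta_e=2-3f_{3g'}\in[0,1]$.

**Lemma 10.** *The vector $\theta$ solves the threshold circuit.*

Together with Lemma 6(b), this proves Theorem 3.

## 7 Examples

**A run of the algorithm.** Take the single machine example of [DGMVY18], with six unit jobs and budgets $30,17,9,4,3,1$. With the ramps of Section 3, the sets $\{6\},\{4,5\},\{3\},\{2\},\{1\}$ leave at $t=1,\frac53,\frac{14}3,8,13$. The resulting prices are $(30,17,9,\frac{13}3,\frac83,1)$, the same as theirs.

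**The perturbation in Theorem 2 is needed.** Let $\mathcal N$ have agents $1$ and $2$. Agent $i$ needs one unit from a shared good or from a default good of delay $i$. She also needs one unit from a private good or from a default good of delay $2$. The shared and private goods have supply $1$ and delay $0$, and the default goods are plentiful. Agent 1 must give up the shared good when agent 2 arrives, so $\mathcal N$ is not extensible.

Given $\lambda>0$, sell the shared good to an agent $i$ with the larger value of $i\lambda_i$, at that price. Charge the other agent $j$ the price $j\lambda_j$ for her private good. This is a $\lambda$-pair in which each agent $i$ pays exactly $i\lambda_i$.

Each copy of $\mathcal N$ can therefore be replaced by two anchors, and an equilibrium of the new market converts into one of the original. So Theorem 1 solves all products of a scheduling market with unperturbed copies of $\mathcal N$.

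## A Related work on computation of market equilibrium

**Covering markets.** The closest work is [DGMVY18]. The program $LP(\lambda)$ comes from there, as does the plan of freezing groups of agents in increasing order of $\lambda$ by submodular minimization. Their algorithm finds each group by binary search, and it perturbs the market to make certain dual prices unique. They credit the hardness of the general model to Rubinstein. The extensibility of series-parallel routing rests on [BBT85].

**Ascending algorithms.** Raising prices until a set becomes tight is a standard method; see [JV10]. Our step 3 is the discrete Newton method, applied to a ratio problem of the kind studied in [Fuj80].

**Matching markets.** Hylland–Zeckhauser markets are a special case of the model. They admit strongly polynomial algorithms for two utility values [VY21], and for a concave extension with two slopes [PSTV26]. They are PPAD-hard with four values [CCPY22] and with three [PSTV26], and the exact problem is FIXP-complete [LTY26]. Approximation schemes for constrained markets with few agents or goods appear in [GTV22]. These hardness results concern particular families, whereas Theorem 2 applies to every non-extensible market.

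**Maximal domains.** Theorem 2 is similar in spirit to the maximality of gross substitutes [GS99]. It also parallels [CPY17], where any non-monotone family of utilities is shown to be hard when combined with linear utilities. The idea of evaluating a circuit inside a linear program and feeding back only two coordinates is from [Meh14].

## B Missing Proofs of Section 4

**Proof of Lemma 2.** In an extensible market, adding the agents one at a time gives the prefix property.

Now assume the prefix property. Take an ordering that begins with $S$, then $i$, then $j$. In the corresponding allocation, the agents of $S\cup\{j\}$ have total delay $F(S)+F(S\cup\{i,j\})-F(S\cup\{i\})$. This is at least $F(S\cup\{j\})$, so $F$ is supermodular.

The vertices of $\mathcal B$ are therefore the vectors of marginal values of $F$ along orderings [Edm70]. Each of them is the delay vector of a feasible allocation, and convex combinations give (i).

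For (ii), supermodularity gives, for every $R\subseteq A$,
$$y(R)\ge\sum_k\bigl[F(T_{k+1}\cup(R\cap S_k))-F(T_{k+1})\bigr]\ge\sum_k\bigl[F(R\cap T_k)-F(R\cap T_{k+1})\bigr]=F(R).$$
The equalities $y(T_k)=F(T_k)$ follow by telescoping.

It remains to derive extensibility. The delay vector of an allocation jointly optimal for $S$ satisfies $y(R)\ge F(R)$ for $R\subseteq S$, with equality at $S$. Extend it by marginal values of $F$, adding $i$ first and then the other agents. By (ii) and (i), the extension is the delay vector of a feasible allocation, and that allocation is jointly optimal for $S\cup\{i\}$. ∎

**Proof of Lemma 3.** Duality gives $F(T)=w(T)-q\cdot c$ and $F(T\setminus R)\ge w(T\setminus R)-q\cdot c$. Hence $\pi\ge0$ and $\pi(T)=q\cdot c$. In particular, step 3 is well defined when $q\ne0$.

Initially $\mathrm{slack}(R)=m(R)\ge0$. Suppose the invariant holds at the start of a round. We have $\mathrm{slack}(R)=u(R)-t\pi(R)$. Taking singletons gives $u\ge0$, and taking $R=S$ gives $t'\ge t$. In the first round $u=m>0$, so $t'>0$.

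After step 4, $\mathrm{slack}(R)=u(R)-t'\pi(R)\ge0$, with equality at $S$. After step 5, the new slack of $R\subseteq T\setminus S$ equals the old value of $\mathrm{slack}(R\cup S)-\mathrm{slack}(S)$. So the invariant persists.

In step 5, the invariant says that $y(R)\le F(T)-F(T\setminus R)$ for $R\subseteq S$, with equality at $S$. Taking complements within $S$ gives the hypothesis of Lemma 2(ii). In step 2, an allocation jointly optimal for $T$ gives each agent delay exactly $w_i$. Hence $y(R)\ge F(R)$ for $R\subseteq T$, with equality at $T$. ∎

**Proof of Lemma 4.** Let $X$ be feasible with delay vector $y$. Consider a round with data $T,q,w$. Since $y(T)=F(T)$, the allocation $X$ is jointly optimal for $T$. Complementary slackness gives two facts:

- $(d_i+q)\cdot x_i=w_i$ for $i\in T$.
- Every good with $q_j>0$ is sold out to $T$. In particular, $q\cdot x_i=0$ for $i\notin T$.

The final $p$ is a nonnegative combination of the vectors $q$, so every good with a positive price is sold out.

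Let $t$ and $W_i$ have their values at the moment when $y_i$ is set. Summing over the rounds, with weights $t'-t$, gives
$$p\cdot x_i=W_i-ty_i,\qquad (td_i+p)\cdot x\ge W_i\quad\forall x\in P_i.$$
If $y_i$ is set in step 5, then $W_i=ty_i+m_i$ and $t>0$. So agent $i$ pays $m_i$, and every affordable $x\in P_i$ has $d_i\cdot x\ge y_i$.

If $y_i$ is set in step 2, she pays $W_i-tw_i=m_i-u_i\le m_i$. Her delay $w_i$ is the minimum over all of $P_i$. ∎

**Proof of Lemma 5.** There are at most $n$ rounds, and each evaluation of $F$ is one linear program.

*Step 3.* For $\tau>0$, the function $h_\tau=u/\tau-\pi$ is submodular. Start with $S=T$. Put $\tau=u(S)/\pi(S)$ and minimize $h_\tau$ over the subsets of $S$. If the minimum is $0$, stop. Otherwise replace $S$ by a minimizer and repeat. The set $S$ shrinks and $\tau$ decreases, so there are at most $n$ iterations. Also $\tau\ge t'>0$ throughout.

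We check that restricting to subsets of $S$ loses nothing. Suppose $S$ minimizes $h_\tau$ over all subsets of $T$, and $R$ minimizes $h_{\tau'}$ for some $\tau'\le\tau$. Since $u\ge0$,
$$h_{\tau'}(R\cup S)-h_{\tau'}(S)\ge h_\tau(R\cup S)-h_\tau(S)\ge0.$$
Submodularity then gives $h_{\tau'}(R\cap S)\le h_{\tau'}(R)$. By induction, every minimizer we find is a global one. At termination $h_\tau\ge0$ everywhere, so $\tau=t'$.

*The allocation.* The algorithm of [Sch00] minimizes a submodular function in strongly polynomial time. It also returns a convex combination of at most $n$ marginal vectors whose negative entries sum to the minimum value.

Apply it to $y-F$, which is nonnegative and vanishes on $\emptyset$ and $A$. The combination returned is nonnegative and sums to zero, so it is zero. This expresses $y$ as a convex combination of marginal vectors of $F$, each with its ordering.

For each of these orderings, solve $LP(\lambda)$ with the weights $n,n-1,\dots,1$ in that order. The objective is the sum of the delays of all prefixes, so by Lemma 2 the solution realizes the marginal vector. Output the same convex combination of these solutions.

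*Sizes.* The successive values of $t$ solve a triangular linear system whose coefficients are formed from the budgets and the values of $F$ and $w$. The same is true of each trial value $\tau$. Hence all these numbers have polynomial size. Finally, linear programs with $\{0,\pm1\}$ constraint matrices can be solved in strongly polynomial time [Tar86]. ∎

## C Missing Proofs of Section 5

**Proof of Lemma 6.** (a) Finding an exact fixed point of such a circuit is PPAD-hard [Meh14]. Given a $\delta$-approximate fixed point, record which argument attains each maximum. These choices define a polyhedron on which $f$ is affine. Minimizing $\|f(\theta)-\theta\|$ over it is a linear program of polynomial size with value at most $\delta$. For a suitable $\delta=2^{-\mathrm{poly}}$, the value must be $0$.

(b) We reduce from Pure-Circuit, which is PPAD-complete [DFHM22]. In that problem, nodes take values in $\{0,1,\bot\}$, and each node is the output of exactly one gate. There are two kinds of gates.

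- A NOR gate must output $1$ if both inputs are $0$, and $0$ if some input is $1$.
- A PURIFY gate has one input and two outputs. At least one output must lie in $\{0,1\}$, and both must equal the input if the input lies in $\{0,1\}$.

By copying nodes through trees of PURIFY gates, we may assume that each node is read at most once. Make each node a wire, and let each unread wire end in a new gate with no outgoing wires.

Replace each NOR by a gate whose outgoing wire has threshold $\frac12$. Replace each PURIFY by a one-input gate of this kind, followed by a gate with two outgoing wires of thresholds $\frac13$ and $\frac23$.

Decode $\theta_e\le\frac1{20}$ as $0$, $\theta_e\ge\frac{19}{20}$ as $1$, and anything else as $\bot$. Pure inputs give the required outputs. Since $\frac13+\frac1{10}<\frac23-\frac1{10}$, at least one output of each PURIFY is always pure. ∎

**Proof of Lemma 7.**

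*Choice of supplies.* By Lemma 2, some ordering, with prefixes $T_k$, satisfies
$$V\Bigl(\sum_k\mathbf 1_{T_k}\Bigr)>\sum_kF(T_k).\tag{1}$$
Both sides vary continuously as the supplies increase, so (1) survives small increases.

Let $Q$ be the polyhedron of pairs $(y,s)$ such that some bundles $x_i\in P_i$ have delay vector $y$ and satisfy $\sum_ix_i\le s$. Project each face of $Q$ to the $s$-coordinates. The projections with empty interior lie in finitely many hyperplanes. Increase the supplies slightly to a rational vector $c$ outside these hyperplanes. This defines $\mathcal N'$.

In a $\lambda$-pair with delay vector $y$, the point $(y,c)$ minimizes the linear form $(\lambda,p)$ over $Q$. So this form is constant on the smallest face containing $(y,c)$. That face has a full-dimensional projection. Hence, for each good $j$, some vector $(-v_j,\mathbf 1_{\{j\}})$ is parallel to the face, and $p_j=\lambda\cdot v_j$.

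Thus $p=p(\lambda)$ is unique, and it always agrees with one of finitely many linear maps. It has a closed graph, so it is continuous, and therefore Lipschitz. In particular, all payments are $O(\|\lambda\|)$.

In every $\lambda$-pair we have
$$p\cdot x_i=\omega_i(\lambda)-\lambda_iy_i,\qquad\text{where }\ \omega_i(\lambda)=\min_{x\in P_i}(\lambda_id_i+p(\lambda))\cdot x.\tag{2}$$
The minimum may be taken over the vertices of $P_i$, so $\omega_i$ is Lipschitz.

*Parts (i) and (ii).* Below we choose $\lambda^*,h,\ell$ and a number $b_0\ge0$, all independent of $\kappa$. We then put $b=\kappa\lambda^*_\ell+b_0$. Part (i) holds for large $\kappa$.

In the setting of (ii), with $\eta\le1$, we have $\kappa\lambda_\ell\le b+1$. So $\|\lambda\|\le3\|\lambda^*\|$, and payments are bounded independently of $\kappa$. Therefore $|\lambda_\ell-\lambda^*_\ell|$ is at most a constant times $1/\kappa$. This gives (ii).

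It also shows that in (iii) we may assume $\lambda$ lies in any prescribed neighborhood of $\lambda^*$. We take $\kappa$ large first, and then $\eta$ small.

*Part (iii).* An *order cone* is the set of $\lambda\ge0$ that are sorted according to a fixed ordering of the agents. The function $V$ is the minimum of $\lambda\cdot y$ over the polytope of feasible delay vectors. There are two cases.

*Case 1: $V$ is not linear on some order cone.* Then the interior of this cone contains a rational point $\lambda^*$ whose optimal face in the delay polytope is an edge. Write this edge as $\{\bar y+\vartheta a:|\vartheta|\le\frac12\}$. For $\lambda$ near $\lambda^*$, every optimal delay vector lies on the edge. It has $\vartheta=\frac12$ if $\lambda\cdot a<0$, and $\vartheta=-\frac12$ if $\lambda\cdot a>0$.

The coordinates of $\lambda^*$ are positive and distinct, and $\lambda^*\cdot a=0$. So $a$ has at least two nonzero entries. Among them, let $\ell$ have the smallest $\lambda^*_\ell$, and let $h$ be any other. We may assume $a_\ell>0$.

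Put $J=\lambda^*_\ell a_\ell$ and $b_0=\omega_\ell(\lambda^*)-\lambda^*_\ell\bar y_\ell$. The number $b_0$ is a payment, so it is nonnegative. By (2),
$$\kappa(\lambda_\ell-\lambda^*_\ell)=\vartheta J+\xi+O(\|\lambda-\lambda^*\|),$$
with a hidden constant independent of $\kappa$. We may assume that the last two terms total at most $J/4$ in absolute value.

If $\lambda\cdot a<0$, then $\lambda_\ell-\lambda^*_\ell\ge J/(4\kappa)$. Hence
$$\lambda\cdot a=(\lambda-\lambda^*)\cdot a\ge \frac{a_\ell J}{4\kappa}-\eta\sum_i|a_i|>0$$
for small $\eta$, a contradiction. The case $\lambda\cdot a>0$ is symmetric. So $(\lambda-\lambda^*)\cdot a=0$, which gives (iii) with $\gamma=-a_h/a_\ell$.

*Case 2: $V$ is linear on every order cone.* By (1), some set $T$ has $V(\mathbf 1_T)>F(T)$. Let $q=p(\mathbf 1_T)$. Duality gives
$$V(\mathbf 1_T)=\sum_i\omega_i(\mathbf 1_T)-q\cdot c,\qquad F(T)\ge\sum_{i\in T}\omega_i(\mathbf 1_T)-q\cdot c.$$
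So some $\ell\notin T$ has $q\cdot x>0$ for all $x\in P_\ell$.

Take an ordering with $T$ as a prefix. Let $\lambda^*$ be a rational interior point of its cone, and let $\bar X$ be optimal at $\lambda^*$. Since $V$ is linear on the cone, $\bar X$ is optimal on the whole cone, and the optimal delay vector is unique in the interior.

If $(\bar X,p)$ is a $\lambda$-pair and $(\bar X,p')$ is a $\lambda'$-pair, then $(\bar X,p+p')$ is a $(\lambda+\lambda')$-pair. So $p(\lambda)$ is linear on the cone. By (2), near $\lambda^*$ the payment of $\ell$ is the linear form $\phi\cdot\lambda:=p(\lambda)\cdot\bar x_\ell$.

Since $\phi\cdot\mathbf 1_T=q\cdot\bar x_\ell>0$, some $h\in T$ has $\phi_h>0$. Also $\lambda^*_h>\lambda^*_\ell$. With $b_0=\phi\cdot\lambda^*$, we get
$$(\kappa+\phi_\ell)(\lambda_\ell-\lambda^*_\ell)=\xi-\sum_{i\ne\ell}\phi_i(\lambda_i-\lambda^*_i).$$
For $\kappa>|\phi_\ell|$, this gives (iii) with $\gamma=-\phi_h/(\kappa+\phi_\ell)$. ∎

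**Proof of Lemma 8.** Consider an $\varepsilon$-equilibrium. The anchors prevent every agent from attaining her minimum delay. By Lemma 1, we have a $\lambda$-pair with $\lambda>0$ in which all perturbed budgets are spent. It restricts to a $\lambda$-pair of each component.

*Payments.* Slow machines are not sold out, so they are free. In each type, the price of the fast machine is the slow delay times $\mu$, where $\mu$ is the smallest $\lambda$-value of a participant. Indeed, a lower price would make demand exceed supply. A higher price would drive one participant away and leave the machine undersold.

Thus $v$ pays $\kappa_v\lambda_v$ for her anchor, and $\lambda_v$ can be read off the prices. In the reader of a term $(U,\alpha)$ of $v$, agent $v$ pays between $\alpha K\mu-\mu/(2K)$ and $\alpha K\mu$. Each $u\in U$ pays at most $\lambda_u/K$.

The anchors give $\lambda_v\le(1+\varepsilon)m_v/\kappa_v=O(B)$. For an agent in a copy of $\mathcal N'$, the same bound is at most $3\|\lambda^*\|$. So payments in the copies are $O(1)$.

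Write $\lambda_U=\min_{u\in U}\lambda_u$. Since $K\ge B^2$, the budget equation of a non-input node is
$$\lambda_v+\sum_{(U,\alpha)}\alpha\min\{\lambda_v,\lambda_U\}=m_v/K+O(1/K).\tag{3}$$
Each input is read once, so its budget equation has the form in Lemma 7(ii), with $\xi=O(1/K)$. Hence $|\lambda_{z_s}-\lambda^*_\ell|\le\Delta/10$.

*Evaluating the circuit.* Evaluate the circuit exactly at the inputs $\mathrm{val}(z_s)=(\lambda_{z_s}-\lambda^*_\ell)/\sigma$. Then $\sigma|\mathrm{val}(v)|\le\Delta/10$ for the nodes $z_s$ and $z'_s$. Because of the clipping, $\sigma|\mathrm{val}(v)|\le\sigma\Gamma\le c_0/d$ for all other nodes. We claim that
$$\lambda_v=\bar\lambda_v+\sigma\,\mathrm{val}(v)+O(\Gamma/K)\qquad\text{for all }v.\tag{4}$$

We use induction on the level. Put $t_0=m_v/K-\sum\alpha\lambda_U$. By the choice of budgets, $t_0$ differs from $\bar\lambda_v+\sigma\,\mathrm{val}(v)$ by at most $2B$ times the largest error of a node read by $v$.

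The first two gaps between levels are $\Delta/3$, and the later ones are $\Delta/(3d)$. Also $\Gamma/K\le c_0\sigma$. So, for small $c_0$, the number $t_0$ exceeds every $\lambda_U$.

The left side of (3), as a function of $\lambda_v$, therefore equals $m_v/K$ at $t_0$. It has slope at least $1$ everywhere, so $\lambda_v=t_0+O(1/K)$. Each level multiplies the error by at most $2B$ and adds $O(1/K)$. This proves (4).

*Closing the loop.* Let $\theta$ be the vector of clipped input values. By (4),
$$\lambda_{y_s}-\lambda^*_h=\sigma f_s(\theta)/\gamma+O(\Gamma/K).$$
The agents in the roles $i\neq h,\ell$ are within $O(\Gamma/K)$ of $\lambda^*_i$. For small $c_0$, all these deviations are at most $\eta$. Lemma 7(iii) now gives
$$\mathrm{val}(z_s)=f_s(\theta)+O\bigl(\Gamma/(K\sigma)\bigr)=f_s(\theta)+O(c_0\delta).$$
Since $f_s(\theta)\in[0,1]$, clipping can only reduce this error. Hence $\|\theta-f(\theta)\|\le\delta$.

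*Existence.* For $\lambda$ in the box $\prod_v[0,m_v/\kappa_v]$, price the scheduling market by the formula above, and price each copy of $\mathcal N'$ by $p(\lambda)$. These are optimal multipliers, and they are continuous in $\lambda$.

Let $\Pi(\lambda)$ be the set of vectors of payments, anchors excluded, over all optimal allocations. This correspondence is bounded, has a closed graph, and has nonempty convex values. Apply Kakutani's theorem to
$$(\lambda,\rho)\mapsto\{\lambda'\}\times\Pi(\lambda),\qquad \lambda'_v=\max\{0,(m_v-\rho_v)/\kappa_v\}.$$

Suppose $\lambda_v=0$ at a fixed point, so that $\rho_v\ge m_v$. All readers involving $v$ are then free, so $v$ must belong to a copy of $\mathcal N'$. By Lemma 7(i), she pays less than $b\le m_v$ there, a contradiction. Thus $\lambda>0$ and all budgets are spent exactly. Lemma 1 gives an equilibrium. ∎

## D Missing Proofs of Section 6

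**Proof of Lemma 9.** Agent $l$ uses only paths that minimize $\lambda_l\cdot\text{delay}+\text{price}$. So an agent with a larger $\lambda$-value uses paths that are at least as fast and at least as expensive. The budgets $m'_l$ are strictly decreasing and fully spent, so $\lambda_1\ge\dots\ge\lambda_n$.

In every block, the edge of capacity $n+1$ is free. It is also used, because the other edges leaving the block's source have total capacity below $n$. So no faster path is free. In a link, this forces the fast edge to be saturated, which gives (i).

In a block, used paths of equal delay have equal price. Write the price difference between consecutive groups as $J\mu$, where $J$ is their difference in delay. Every group is optimal for some agent, so the numbers $\mu$ are nonincreasing from faster groups to slower ones.

Hence agents with $\lambda$-value above $\mu$ use only the faster side, and those with $\lambda$-value below $\mu$ use only the slower side. If the flow on the faster side is $l-1+f$ with $0<f<1$, this forces $\mu=\lambda_l$. This proves (iii), once the breakpoints of the bridges are located.

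In a bridge, let $z\le i-\frac13$ be the flow on the path $0123$. If $z<i-\frac23$, none of the edges $01,12,23$ is saturated. That path would then be free, so $z\ge i-\frac23$.

If edge $01$ is not saturated, then neither is $13$, and the path $013$ would be free. So $01$ is saturated, and likewise $23$. The paths $013$ and $023$ therefore each carry $H-z>0$.

The flows on the faster sides are $z=i-1+f_i$ and $2H-z=j-1+(1-f_i)$, with $f_i\in[\frac13,\frac23]$. The paths $013$ and $023$ cost $J_j\lambda_j$, and the path $0123$ costs $J_j\lambda_j+J_i\lambda_i$. Hence
$$p_{02}+p_{13}-p_{12}=J_j\lambda_j-J_i\lambda_i.$$
If this is negative, edge $12$ is saturated and $f_i=\frac23$. If it is positive, edge $02$ or $13$ is saturated and $f_i=\frac13$. This proves (ii). ∎

**Proof of Lemma 10.** Let $a_l=\sum Jf$ and $b_l=\sum J(1-f)$, summed over the breakpoints at $l$. Each agent occurs in at most two bridges, and their jumps are at most $3$. So
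$$K^3\le a_l\le K^3+4,\qquad \beta_l\le b_l\le\beta_l+4.$$
Define $Q_l=a_l\lambda_l+\sum_{l'>l}(a_{l'}+b_{l'})\lambda_{l'}$. Then $Q_l-Q_{l+1}=a_l\lambda_l+b_{l+1}\lambda_{l+1}$.

Let $\{i,\dots,k\}$ be a maximal set of agents with the same $\lambda$-value. By Lemma 9(iii), agent $k$ is entirely on the faster side of every breakpoint at an agent $l>k$. At a breakpoint at $k$ with fraction $f$, she has at least $f$ on the faster side, since later agents have nothing there.

Similarly, agent $i$ has nothing on the faster side of a breakpoint at an agent $l<i$. At a breakpoint at $i$, she has at most $f$ there. Hence
$$m'_k\ge Q_k,\qquad m'_i\le Q_i.\tag{5}$$

*Locating the $\lambda$-values.* Put $e_l=\lambda_l-\bar\lambda_l$. We show the following by downward induction on $k$:

- no other agent has the same $\lambda$-value as $k$;
- $|e_k|\le31K^{-2}$ if $k$ is an output agent, and $|e_k|\le30K^{-3}$ otherwise.

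By induction, $k$ is the last agent of her class $\{i,\dots,k\}$, and $m'_{k+1}=Q_{k+1}$. By (5),
$$a_k\lambda_k+b_{k+1}\lambda_{k+1}\le m'_k-m'_{k+1},\tag{6}$$
with equality if $i=k$. The definition of the budgets then gives $K^3e_k+\beta_{k+1}e_{k+1}\le5$.

By induction, $\beta_{k+1}|e_{k+1}|$ is at most $30K$ if $k$ is an output agent, and at most $1$ otherwise. This proves the claimed upper bound on $e_k$. In particular, $\lambda_k\le3$.

Suppose $i<k$. For $i\le l<k$ we have $Q_l-Q_{l+1}=(a_l+b_{l+1})\lambda_k$, so
$$(m'_l-m'_{l+1})-(Q_l-Q_{l+1})\ge K^3(\bar\lambda_l-\lambda_k)+\beta_{l+1}(\bar\lambda_{l+1}-\lambda_k)-25.$$
The first term on the right is at least $K^3/(2n)$. The second is positive if $l+1<k$, and at least $-30K$ if $l+1=k$. So the right side is positive for large $C$. Summing over $l$ gives $m'_i-m'_k>Q_i-Q_k$, which contradicts (5).

Hence $i=k$, and (6) is an equality. This gives
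$$|K^3e_k+\beta_{k+1}e_{k+1}|\le25,\tag{7}$$
which completes the induction.

*The gates.* Let $k=3g$ be an input agent. Then $a_k=K^3+(2\nu_k-s_g)/\bar\lambda_k$. The next agent, if there is one, is a buffer, so $b_{k+1}=\beta_{k+1}\le1$. Equality in (6) gives
$$e_{3g}=K^{-3}\bigl(s_g+O(1/K)\bigr).$$
Applying (7) to the output agent gives
$$e_{3g-1}=-K^{-2}\bigl(s_g+O(1/K)\bigr).$$

In the bridge of a wire $e$ from $g$ to $g'$, it follows that
$$J_{3g-1}\lambda_{3g-1}-J_{3g'}\lambda_{3g'}=\frac{3K^{-2}}{\bar\lambda_{3g-1}}\bigl(\tau_e-s_g+O(1/K)\bigr).$$
If $s_g\le\tau_e-\frac1{10}$, this is positive. Lemma 9(ii) then gives $f_{3g'}=\frac13$, so $\theta_e=1$. If $s_g\ge\tau_e+\frac1{10}$, it is negative, and $\theta_e=0$. ∎

**Proof of Corollary 2.** Series-parallel network markets are extensible [BBT85, DGMVY18], so the first case follows from Theorem 1.

A two-terminal acyclic network that is not series-parallel contains a subdivision of the Wheatstone bridge, the graph with edges $01,02,12,13,23$ [Duf65, VTL82]. Join the network's terminals to this subdivision by two paths. By acyclicity, these paths meet the subdivision only at its ends.

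Give one edge on each subdivided path the capacity and delay listed in Section 6. Give the other edges of the subdivision, and those of the two joining paths, capacity $n+1$ and delay $0$. Give all remaining edges capacity $n+1$ and delay greater than $J_i+J_j$. Finally, add the edge $03$ in parallel with the whole network.

The edges of capacity $n+1$ are free, and those of large delay are never used. So this member of the family behaves exactly like a bridge. The links also belong to the family, and the proof of Theorem 3 applies unchanged. ∎
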